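\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On convoluters and their kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that every convoluter on $L^p(G)$, $1<p<\infty$, is a
pseudo-measure when the locally compact group $G$ has the approximation
property. It rests on one integral inequality and the Hahn--Banach theorem.
We also derive the bicommutant theorem for pseudo-measures, for arbitrary
$G$, from Fubini's theorem.
\end{abstract}

\section{Introduction}

Throughout, $G$ is an arbitrary locally compact group with a left Haar measure
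and modular function $\Delta$, and $p,p'\in(1,\infty)$ are conjugate exponents.
The group acts isometrically on $L^p(G)$ in two commuting ways:
\[
\lambda_p(s)f(t)=f(s^{-1}t),\qquad \rho_p(s)f(t)=\Delta(s)^{1/p}f(ts).
\]
These actions are exchanged by the isometric involution
$Uf(t)=\Delta(t)^{-1/p}f(t^{-1})$. We regard $\cB(L^p(G))$ as the dual of
$L^{p'}(G)\hat\otimes L^p(G)$. The weak* closed linear span of $\lambda_p(G)$
is the algebra $PM_p(G)$ of \emph{pseudo-measures}, and the commutant
$\rho_p(G)'$ is the algebra $CV_p(G)$ of \emph{convoluters}. Commutants being
weak* closed, every pseudo-measure is a convoluter. Our main purpose is to
give a direct proof of the following converse, due in this generality to Daws
and Spronk \cite{ds}. Its hypothesis comes from Haagerup and Kraus \cite{hk}
and is recalled in Section~\ref{sec:density}.

\begin{theorem}\label{thm:main}
For every group $G$ with the approximation property and every $1<p<\infty$,
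\[
CV_p(G)=PM_p(G).
\]
\end{theorem}

The amenable case goes back to Herz \cite{herz73}. Cowling \cite{cowling}
treated weakly amenable groups and suggested that the approximation property
should suffice. Vergara \cite[Theorem 6.1]{vergara} adapted the argument of
\cite{ds} to the $p$-approximation property of An, Lee and Ruan \cite{alr}.
Our proof covers this extension too; see Remark~\ref{rem:pap}.

The proofs in \cite{ds,vergara}, which are the only complete ones known to us,
follow \cite[Proposition 1.3]{hk} in smoothing the approximating Herz--Schur
multipliers by convolution. They then have to pair a general convoluter with
compactly supported elements of the Fig\`a-Talamanca--Herz algebra $A_p(G)$.
This calls for Cowling's description of the predual of $CV_p(G)$, a
localization theorem, and Bochner integration in local versions of $A_p(G)$.
A separate argument, with module actions, puts the approximating operators
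in $PM_p(G)$.

We smooth the operator instead, so that it is convolution by a function $h$,
and test it against a functional which annihilates $\lambda_p(G)$. Such a
functional yields a series $\sum u_n=0$ of compactly supported functions, and
the theorem asks that $\sum\int hu_n=0$. The approximation property is just
what permits this interchange of sum and integral. None of the apparatus of
the previous paragraph is then needed. The reduction to operators given by a
function is already noted in \cite{ds}, after Theorem~2.2, where a direct
treatment of them is judged delicate and is not pursued. Our ingredients are
classical, and the contribution is the direct route through them.

The same smoothing gives a short proof of the second theorem of \cite{ds}.

\begin{theorem}\label{thm:comm}
For every $G$, the commutant of $PM_p(G)$ is $U\,CV_p(G)\,U$, and the commutant
of the latter algebra is $CV_p(G)$. Thus $PM_p(G)''=CV_p(G)$.
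\end{theorem}

The case $p=2$ is Dixmier's commutation theorem \cite{dixmier}, of which Pham
\cite{pham} has given an elementary proof.

\section{On kernels of convoluters}\label{sec:kernels}

This section fixes notation and proves the two standard lemmas which we need.
We write $\langle\xi,f\rangle=\int_G\xi f$. Elements of $L^p(G)$ and
$L^{p'}(G)$ are represented by Borel functions vanishing off $\sigma$-compact
sets, so Fubini's theorem is available with no countability assumption on $G$.

Every weak* continuous functional on $\cB(L^p(G))$ has the form
\begin{equation}\label{eq:omega}
\omega(T)=\sum_{n=1}^\infty\langle\xi_n,Tf_n\rangle,
\qquad \sum_{n=1}^\infty\|\xi_n\|_{p'}\|f_n\|_p<\infty,
\end{equation}
and we may take all $\xi_n,f_n$ in $C_c(G)$. To arrange this, write each vector
as the sum of a series from $C_c(G)$ whose norms add up to at most twice its
own, and expand. The tails in \eqref{eq:omega} are uniformly small on bounded
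sets of operators, so a bounded net which converges strongly converges weak*.

\subsection{Smoothing}

Convolution is given by $h*f(t)=\int_G h(s)f(s^{-1}t)\,ds$. For $a\in C_c(G)$
and $f\in L^p(G)$ we have
\begin{equation}\label{eq:LR}
\begin{aligned}
L_af&:=a*f=\int_G a(s)\,\lambda_p(s)f\,ds,\\
R_af&:=f*a=\int_G a(s)\Delta(s)^{-1/p'}\rho_p(s^{-1})f\,ds.
\end{aligned}
\end{equation}
Hence $L_a$ and $R_a$ are bounded, $L_a$ commutes with $\lambda_p(G)'$, and
$R_a$ commutes with $CV_p(G)$. Fix a net $(a_i)$ of non-negative functions in
$C_c(G)$, of integral $1$, whose supports lie in one compact set and shrink to
the identity. By \eqref{eq:LR}, the nets $(L_{a_i})$ and $(R_{a_i})$ are
bounded and tend strongly to $I$.

We say that $T\in\cB(L^p(G))$ has \emph{kernel} $h\in L^p(G)$ if $Tf=h*f$ for
all $f\in C_c(G)$. The following device appears in \cite[Theorem 2.2(i)]{ds},
where it is credited to Cowling \cite{cowling}.

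\begin{lemma}\label{lem:smooth}
If $T\in CV_p(G)$ and $a\in C_c(G)$, then $TL_a$ has kernel $Ta$. Consequently
$T$ is a weak* limit of operators with kernels.
\end{lemma}

\begin{proof}
For $f\in C_c(G)$ we have $TL_af=TR_fa=R_fTa=(Ta)*f$. The bounded net
$(TL_{a_i})$ tends strongly, hence weak*, to $T$.
\end{proof}

\subsection{Vector-valued functions}

The formula for $h*F$ makes sense when $F$ takes values in a Hilbert space.
We need the following case of the inequality of Marcinkiewicz and Zygmund
\cite{mz}, and include its usual proof.

\begin{lemma}\label{lem:mz}
Let $T$ have kernel $h$, let $H$ be a Hilbert space, and let $F\in C_c(G;H)$.
Then $\|h*F\|_p\le\|T\|\,\|F\|_p$, the norms being those of $L^p(G;H)$.
\end{lemma}

\begin{proof}
The range of $F$ is compact, so we may take $H=\ell^2$. Then $F=(F_j)$ with
$F_j\in C_c(G)$, and $h*F=(h*F_j)$. For $z\in\mathbb C^n$,
\[
\int_G\Bigl|\sum_{j\le n}z_j\,h*F_j\Bigr|^p
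\le\|T\|^p\int_G\Bigl|\sum_{j\le n}z_jF_j\Bigr|^p .
\]
Average over the Euclidean unit sphere. By unitary invariance, the average of
$|\sum_{j\le n}z_jx_j|^p$ is $c\,(\sum_{j\le n}|x_j|^2)^{p/2}$, where $c>0$
does not depend on $x\in\mathbb C^n$. Cancel $c$ and let $n\to\infty$, using
monotone convergence.
\end{proof}

\section{Proof of the density result, Theorem~\ref{thm:main}}
\label{sec:density}

We use the same definitions as \cite{ds}. The space $\cM_2(G)$ of
\emph{Herz--Schur multipliers} consists of the functions $\varphi$ on $G$ which
can be written
\begin{equation}\label{eq:hs}
\varphi(st^{-1})=\langle\beta(s),\alpha(t)\rangle\qquad(s,t\in G),
\end{equation}
with $H$ a Hilbert space and $\alpha\colon G\to H$, $\beta\colon G\to H^*$
bounded and continuous. The norm of $\varphi$ is the infimum of
$\|\alpha\|_\infty\|\beta\|_\infty$. (This is isometrically the space of
completely bounded multipliers of the Fourier algebra $A_2(G)$ used in
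\cite{hk}; see \cite{bf,jolissaint}.) Each $g\in L^1(G)$ defines a bounded
functional $\varphi\mapsto\int_G\varphi g$, and $Q(G)$ is the norm closure of
these functionals in $\cM_2(G)^*$.

The group $G$ has the \emph{approximation property} if some net $(\varphi_j)$
in $A_2(G)$ satisfies $q(\varphi_j)\to q(1)$ for all $q\in Q(G)$. The inclusion
$A_2(G)\subseteq\cM_2(G)$ is contractive, and the compactly supported elements
are dense in $A_2(G)$. So the approximation property gives the following,
which is all that we use:
\begin{equation}\label{eq:ap}
\begin{gathered}
\text{if $q\in Q(G)$ vanishes at every compactly supported}\\
\text{$\varphi\in\cM_2(G)$, then $q(1)=0$.}
\end{gathered}
\end{equation}

The proof of the next lemma is the H\"older estimate behind Herz's action of
multipliers on operators \cite{herz71,herz74}; compare
\cite[Proposition 2.6]{ds}. We read it as a bound in $Q(G)$ for an explicit
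integrable function.

\begin{lemma}\label{lem:key}
Let $T$ have kernel $h$, let $\xi,f\in C_c(G)$, and put
$u(s)=\langle\xi,\lambda_p(s)f\rangle$. Then $hu\in L^1(G)$, and
\[
\int_G hu=\langle\xi,Tf\rangle,\qquad
\|hu\|_{Q(G)}\le\|T\|\,\|\xi\|_{p'}\|f\|_p .
\]
\end{lemma}

\begin{proof}
The function $(s,t)\mapsto\xi(t)f(s^{-1}t)$ lies in $C_c(G\times G)$, and $h$
is locally integrable. This shows that $hu\in L^1(G)$ and justifies Fubini's
theorem below. Let $\varphi$ be as in \eqref{eq:hs}, so that
$\varphi(s)=\langle\beta(t),\alpha(s^{-1}t)\rangle$ for all $s,t$. Then
\begin{align*}
\int_G\varphi hu
&=\int_G\int_G\xi(t)\,h(s)f(s^{-1}t)\,
   \langle\beta(t),\alpha(s^{-1}t)\rangle\,ds\,dt\\
&=\int_G\bigl\langle\xi(t)\beta(t),\,[h*(f\alpha)](t)\bigr\rangle\,dt .
\end{align*}
The choice $H=\mathbb C$, $\alpha=\beta=1$ gives the stated identity. In
general, H\"older's inequality and Lemma~\ref{lem:mz} give
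\[
\Bigl|\int_G\varphi hu\Bigr|
\le\|\xi\beta\|_{p'}\,\|T\|\,\|f\alpha\|_p
\le\|T\|\,\|\xi\|_{p'}\|f\|_p\,\|\alpha\|_\infty\|\beta\|_\infty .
\]
Take the infimum over the representations \eqref{eq:hs} of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:smooth}, it is enough to show that an operator $T$ with a
kernel $h$ lies in $PM_p(G)$. Let $\omega$ be a weak* continuous functional
vanishing on $\lambda_p(G)$. By the Hahn--Banach theorem, we need only show
that $\omega(T)=0$.

Write $\omega$ as in \eqref{eq:omega}, with $\xi_n,f_n\in C_c(G)$, and put
$u_n(s)=\langle\xi_n,\lambda_p(s)f_n\rangle$. Then
$\sum_n\|u_n\|_\infty<\infty$, and $\sum_nu_n(s)=\omega(\lambda_p(s))=0$ for
every $s$. By Lemma~\ref{lem:key}, the series
\[
q=\sum_{n=1}^\infty hu_n
\]
converges absolutely in $Q(G)$. If $\varphi\in\cM_2(G)$ has compact support,
then $\varphi h\in L^1(G)$, and therefore
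\[
q(\varphi)=\sum_n\int_G\varphi hu_n=\int_G\varphi h\sum_nu_n=0 .
\]
Now \eqref{eq:ap} yields
\[
0=q(1)=\sum_n\int_Ghu_n=\sum_n\langle\xi_n,Tf_n\rangle=\omega(T).\qedhere
\]
\end{proof}

The functional $q$ takes the place of those constructed in
\cite[Proposition 1.3]{hk} and \cite[Lemma 3.2]{ds}, which are likewise norm
limits of compactly supported functions. For discrete groups, where no
smoothing is required, related functionals are used for uniform Roe algebras
by Zacharias \cite[Lemma 2.4]{zacharias} and Chung \cite[Section 2]{chung}.

\begin{remark}\label{rem:pap}
Replace $H$ in \eqref{eq:hs} by an arbitrary closed subspace $E$ of a quotient
of an $L^p$-space. This defines spaces $\cM_p(G)$ and $Q_p(G)$, and the
\emph{$p$-approximation property} asks for a net in $A_p(G)$ tending to $1$
against every element of $Q_p(G)$. The net may be taken to consist of
compactly supported functions \cite[Remark 1.2]{vergara}, so the analogue of
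\eqref{eq:ap} holds. To recover Vergara's extension of
Theorem~\ref{thm:main}, we therefore need only Lemma~\ref{lem:mz} for $E$.

The required inequality is familiar from \cite{herz71}. For $E=L^p(\mu)$,
Fubini's theorem gives $\|(T\otimes I)F\|_p\le\|T\|\|F\|_p$ on
$L^p(G)\otimes E$. This passes to quotients, since simple functions lift with
almost the same norm, and it passes to subspaces. By partitions of unity, any
$F\in C_c(G;E)$ is the uniform limit of a sequence $F^{(m)}$ in
$C_c(G)\otimes E$ with supports in one compact set. Then $h*F^{(m)}\to h*F$
pointwise, and Fatou's lemma gives $\|h*F\|_p\le\|T\|\|F\|_p$. The proofs of
Lemma~\ref{lem:key} and Theorem~\ref{thm:main} now apply unchanged.
\end{remark}

\section{Proof of the bicommutant result, Theorem~\ref{thm:comm}}
\label{sec:comm}

As in \cite[Section 4]{ds}, we move one of the two operators to $L^{p'}(G)$ by
taking its adjoint. The proof there goes on to approximate each operator and
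its adjoint simultaneously, using truncated kernels. This step can be omitted:
if each operator is smoothed once, on the appropriate side, then commutation
is a change of variables in an absolutely convergent integral.

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Commutants are weak* closed and $\lambda_p(G)=U\rho_p(G)U$, so
$PM_p(G)'=\lambda_p(G)'=U\,CV_p(G)\,U$. This algebra contains $\rho_p(G)$, so
its commutant lies in $CV_p(G)$. It remains to show that each $T\in CV_p(G)$
commutes with each $S\in\lambda_p(G)'$.

With $(a_i)$ as in Section~\ref{sec:kernels}, put
\[
A_if=\int_Ga_i(s)\lambda_p(s^{-1})f\,ds,\qquad T_i=A_iT,\qquad S_i=SR_{a_i}.
\]
The nets $(T_i)$ and $(S_i)$ are bounded and tend strongly to $T$ and $S$. So
it suffices to fix $i$ and prove that $T_iS_i=S_iT_i$.

Let $g=T^*a_i\in L^{p'}(G)$ and $k=Sa_i\in L^p(G)$. The adjoint $A_i^*$ is
$L_{a_i}$ acting on $L^{p'}(G)$, and $T^*\in CV_{p'}(G)$ because
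$\rho_p(s)^*=\rho_{p'}(s^{-1})$. For $\xi,f\in C_c(G)$, Lemma~\ref{lem:smooth}
and the relation $SL_f=L_fS$ therefore give
\[
T_i^*\xi=g*\xi,\qquad S_if=f*k .
\]
Transposing these formulas, by testing against $C_c(G)$, we obtain for almost
every $t$
\[
T_if(t)=\int_Gg(s)f(st)\,ds,\qquad S_i^*\xi(t)=\int_G\xi(tr)k(r)\,dr .
\]
By \eqref{eq:LR}, $|g|*|\xi|\in L^{p'}(G)$ and $|f|*|k|\in L^p(G)$, so the
first triple integral below converges absolutely. The left translations
$r\mapsto tr$ and then $t\mapsto st$ give
\begin{align*}
\langle T_i^*\xi,S_if\rangle
&=\iiint g(s)\,\xi(s^{-1}r)\,f(t)\,k(t^{-1}r)\,dr\,dt\,ds\\
&=\iiint g(s)\,\xi(tr)\,f(st)\,k(r)\,dr\,dt\,ds
=\langle S_i^*\xi,T_if\rangle .
\end{align*}
Since $C_c(G)$ is dense in both $L^p(G)$ and $L^{p'}(G)$, we conclude that
$T_iS_i=S_iT_i$.
\end{proof}

\end{document}
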